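\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\newcommand{\DD}{\mathsf D}
\newcommand{\xx}{\mathbf x}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Transversality for the Steklov problem]{Transversality for Steklov eigenvalues and eigenfunctions under localized perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a multijet transversality theorem for finitely many Steklov eigenvalues and eigenfunctions at once, in generic families with any number of parameters. One may vary the metric, the conformal factor, or the shape of a domain, and the variation may be confined to an arbitrarily small open set. Generically the nonzero eigenvalues are algebraically independent, the eigenfunctions are Morse in the interior and on the boundary, and their nodal sets are in general position. This holds for $C^k$ metrics with $k\ge2$ in every dimension. Eigenvalues of multiplicity $m$ occur in codimension $m(m+1)/2-1$, as predicted by Arnold's count.
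\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a smooth compact connected manifold of dimension $n\ge2$, with boundary $\Sigma\ne\emptyset$ and interior $M^\circ$. For a metric $g$, the Steklov problem is
\[
\Delta u=0\ \text{ in }M,\qquad \partial_\nu u=\sigma u\ \text{ on }\Sigma .
\]
Its eigenvalues $0=\sigma_0<\sigma_1\le\sigma_2\le\cdots$ form the spectrum of the Dirichlet-to-Neumann operator $\Lambda$; see \cite{GP} for a survey. We write $u_1,u_2,\dots$ for the non-constant eigenfunctions, regarded as functions on $M$ and orthonormal in $L^2(\Sigma)$.

Following Uhlenbeck's work on the Laplacian \cite{U}, Wang \cite{W1} proved that for a generic $C^k$ metric with $k>n-1$ the nonzero Steklov eigenvalues are simple, and each $u_j|_\Sigma$ is a Morse function with zero as a regular value. Battaglia, Pistoia and Provenzano \cite{BPP} obtained the last two properties in the interior, again for generic metrics. For Euclidean domains, generic simplicity was shown by Wang \cite{W2} and by Ghimenti, Micheletti and Pistoia \cite{GMP}. We know of no corresponding result for the nodal sets or critical points on a generic domain.

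More is known for the Laplacian on a closed manifold. Arnold \cite{Arn} proposed that multiple eigenvalues should be exactly as rare as they are for symmetric matrices. The transversality behind this can fail \cite{CdV}, but Greilhuber and Kepplinger \cite{GK} showed that it fails only in infinite codimension. F\"urst, Hekkelman and Leimbach \cite{FHL} proved generic independence results for eigenvalues and for products of eigenfunctions. Agrachev, Da Ponte, Lerario and Testa \cite{ADLT} showed that each eigenfunction of a generic metric has any given scale-invariant generic property of smooth functions. In the Steklov setting, Arnold's condition was used by Jammes \cite{J} to prescribe multiplicities.

We obtain all the Steklov results on genericity above, and much more, from one transversality theorem. Fix a smooth metric $g_0$ and \emph{any} nonempty open set $\Omega\subset M$. Let $\PP$ be one of the following spaces of smooth parameters $p$ that vanish outside $\Omega$, with the $C^\infty$ topology.
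\begin{itemize}
\item[(M)] \emph{Metrics}: $p$ is a symmetric $2$-tensor and $g_p=g_0+p>0$.
\item[(C)] \emph{A conformal class}: $p$ is a function and $g_p=e^{2p}g_0$. If $n=2$, we assume that $\Omega$ meets $\Sigma$.
\item[(D)] \emph{Domains}: $M$ is a domain in a Riemannian manifold with metric $g_0$, for example $\R^n$; $p$ is a $C^1$-small vector field on $M$; and $g_p=(\exp p)^*g_0$. We assume that $\Omega$ meets $\Sigma$.
\end{itemize}
Both restrictions on $\Omega$ are necessary, since without them the spectrum does not depend on $p$. A property is \emph{generic} if it holds on a residual set.

\begin{thm}[Main Theorem]\label{main}
In each of the classes {\rm(M), (C), (D)}, the following hold for generic $p\in\PP$.
\begin{enumerate}
\item The numbers $\sigma_1,\sigma_2,\dots$ are algebraically independent over $\mathbb Q$. In particular they are simple.
\item For any distinct $j_1,\dots,j_N$, zero is a regular value of $(u_{j_1},\dots,u_{j_N})$ on $\Sigma$ and on $M^\circ$.
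\item Both $u_j|_\Sigma$ and $u_j|_{M^\circ}$ are Morse functions, and $du_j\neq0$ along $\Sigma$. The critical points of these two functions have pairwise distinct values.
\item Any $2n+1$ of the $u_j$ embed $M$, and any $2n-1$ of them embed $\Sigma$.
\end{enumerate}
The same is true if the space of smooth parameters is replaced by its $C^k$ closure, for any $k\ge2$ in classes {\rm(M), (C)} and any $k\ge3$ in class {\rm(D)}.
\end{thm}

Class (M) with $\Omega=M$ contains the theorem of \cite{W1}, with $k>n-1$ replaced by $k\ge2$.

Theorem \ref{main} is the case without parameters of a statement about families. Let $B$ be the interior of a compact manifold $\bar B$ of dimension $b\ge0$. A \emph{family} $(p_t)$ is an element of the Baire space $C^\infty(\bar B,\PP)$. Fix $N\ge1$ and $r,r'\ge0$. Let $\xx$ range over the configurations of a fixed number of distinct points of $\Sigma$ and a fixed number of distinct points of $M^\circ$. Let $J$ be the multijet manifold whose points consist of such an $\xx$, an $r$-jet of a map $\Sigma\to\R^N$ at each boundary point, and an $r'$-jet of a map $M\to\R^N$ at each interior point. Let $J_g\subset J$ be the subbundle on which the interior jets satisfy $j^{r'-2}\Delta_gu=0$. Thus $J_g=J$ if $r'\le1$.

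\begin{thm}\label{trans}
Let $W\subset\R^N\times J$ be a submanifold. For a generic family $(p_t)$, the set $\mathcal E$ of triples $(t,\lambda,u)$, where $t\in B$ and $u$ is an orthonormal $N$-tuple of eigenfunctions of $g_{p_t}$ with eigenvalues $\lambda\in(0,\infty)^N$, is a manifold of dimension $b$. The map
\[
\ev(t,\lambda,u,\xx)=(\lambda,ju(\xx))
\]
is transverse to $W$ wherever $\R^N\times J_{g_{p_t}}$ is transverse to $W$. In particular, it is transverse to $W$ everywhere if $r'\le1$.
\end{thm}

No simplicity is assumed here. The proviso is necessary already for $b=0$, because then $\ev$ takes its values in $\R^N\times J_g$.

\begin{thm}\label{arnold}
For a generic family and all $j,m\ge1$, the set of $t\in B$ at which
\[
\sigma_{j-1}<\sigma_j=\dots=\sigma_{j+m-1}<\sigma_{j+m}
\]
is a submanifold of codimension $\frac{m(m+1)}2-1$. It is empty if this number exceeds $b$.
\end{thm}

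We also obtain the Steklov analogue of \cite[Theorem B]{ADLT}, with no invariance under scaling required.

\begin{cor}\label{all}
Let $\mathcal D\subset C^\infty(M)$ be residual. For a generic smooth metric on $M$, all the functions $\pm u_j$ belong to $\mathcal D$.
\end{cor}

If transversality fails, duality gives a quadratic relation on a small open set between eigenfunctions and certain Green's functions. Such relations do occur, so we show that they have infinite codimension. To do so we differentiate the relation once more and prove that the resulting operator has infinite rank. This strategy goes back to Henry \cite{H}, and is used in \cite{GK} and in Wendl's work on Petri's condition \cite{We}. The step that multiplies a relation by the eigenvalues (Lemma \ref{deriv}) has a counterpart for squares of Laplace eigenfunctions in \cite{FHL}. The main new difficulty is on the boundary. There the leading Taylor polynomial of a relation need not be harmonic, and it can cancel the singularity of the Green's function. We overcome this in Lemma \ref{scalar} by differentiating along complex null directions.

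Section 2 contains the variation formulas and the unique continuation statements. In Section 3 we set up the transversality tools (Section 3.1), exclude quadratic relations (Section 3.2), solve the linearized problem (Section 3.3), and prove the theorems (Sections 3.4 and 3.5).

\section{Preliminary Lemmas}

We write $g=g_p$, $\HH$ for harmonic extension, $\GG$ for the Dirichlet Green operator of $-\Delta$, and $H=\dv\nu$ for the mean curvature of $\Sigma$. Green's formula gives $\partial_\nu\GG=-\HH^*$. We put $E(u,w)=\int_M\langle\nabla u,\nabla w\rangle\,dV$, summed over components for vector-valued functions. A dot denotes the derivative in a direction $\dot p$. A map on an open subset of $\PP\times\R^q$ is \emph{smooth} if its directional derivatives of all orders exist and are jointly continuous. We use three standard facts.

\begin{itemize}
\item[(F1)] $\Lambda$ is a self-adjoint classical pseudodifferential operator with principal symbol $|\xi|$ \cite{LU}. If $n=2$, its full symbol in arclength $s$ is $|\xi|$ \cite{GPPS}. As operators between Sobolev spaces, $\Lambda,\HH,\GG$ depend smoothly on $g$.
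\item[(F2)] Let $w$ be harmonic and smooth on $M$ minus a finite set. If $w$ vanishes to infinite order at an interior point, or its Cauchy data vanish on a nonempty open subset of $\Sigma$, then $w=0$ \cite{Aro}, \cite[Section 2]{W1}.
\item[(F3)] Let $n\ge3$, and let $G$ be a classical pseudodifferential operator with principal symbol $|\xi|^{-2}$ on $M^\circ$, or $|\xi|^{-1}$ on $\Sigma$. In coordinates that are orthonormal at the origin, its kernel satisfies $\eps^{n-2}G(\eps y,\eps z)\to c|z-y|^{2-n}$ as $\eps\downarrow 0$, locally smoothly off the diagonal, with $c>0$ \cite[Chapter 7]{T}.
\end{itemize}

\begin{defi}
Let $A$ be a constant real square matrix and $\xx\subset M$ a finite set. A \emph{system} with matrix $A$ and poles $\xx$ is a vector $U=\HH\omega+\GG\mu^\circ$ with
\[
(\Lambda-A)\omega=\HH^*\mu^\circ+\mu^\Sigma .
\]
Here $\omega$ is a vector of distributions on $\Sigma$, and $\mu^\circ,\mu^\Sigma$ are vectors of distributions on $M^\circ$ and $\Sigma$ supported in $\xx$. In other words, $-\Delta U=\mu^\circ$ and $\partial_\nu U-AU=\mu^\Sigma$. A system is smooth on $M\setminus\xx$.
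\end{defi}

Systems depend on finitely many variables besides $p$. Given $(p_0,A_0)$, the operator $\Lambda_{p_0}-A_0$ has index zero, so there is a smoothing operator $\Pi$ of finite rank such that $\Lambda_p-A+\Pi$ is invertible for $(p,A)$ near $(p_0,A_0)$. Every system for such $(p,A)$ satisfies
\begin{equation}\label{param}
\omega=(\Lambda_p-A+\Pi)^{-1}(\HH^*\mu^\circ+\mu^\Sigma+\phi)
\end{equation}
with $\phi=\Pi\omega$. Bound the number and order of the poles and confine them to charts. Let $a\in\R^q$ list $A$, an arbitrary $\phi\in\operatorname{Im}\Pi$, the poles, and the coefficients of $\mu^\circ,\mu^\Sigma$. Then \eqref{param} defines $U(p,a)$, which solves
\begin{equation}\label{bvp}
-\Delta U=\mu^\circ,\qquad \partial_\nu U-AU+\Pi U=\mu^\Sigma+\phi .
\end{equation}
By (F1) and local elliptic regularity, $U(p,a)$ is a smooth function of $(p,a)$ with values in $C^\infty$ away from the poles. Countably many of these parametrizations cover all systems for all $p$.

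We shall vary $g$ using a function $h\in C_c^\infty(O)$, where $O$ is a small coordinate ball, called a \emph{window}. There are three cases.
\begin{itemize}
\item[I.] Class (M) or (C), $n\ge3$. Then $\bar O\subset\Omega\cap M^\circ$ and $\dot g=2hg$.
\item[II.] Class (M) or (C), $n=2$. Then $\bar O\subset\Omega\cap\Sigma$ and $\dot g=2\tilde hg$, where $\tilde h$ extends $h$.
\item[III.] Class (D). Then $\bar O\subset\Omega\cap\Sigma$ and $\dot g=\mathcal L_Xg$, where $X$ extends $h\nu$.
\end{itemize}
The extensions are linear in $h$ and supported in a thin collar over $O$. Windows are taken from a fixed countable base, and $\bar O$ and the collar always avoid the poles. In these cases $\dot g$ is tangent to $\PP$. One situation remains: class (M), $n=2$, $\Omega\cap\Sigma=\emptyset$. We call it case II$'$ and treat it as part of case II, with $O$ any arc of $\Sigma$. There the variation $2\tilde hg$ is only auxiliary.

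\begin{lemma}[Variation of a system]\label{var}
Suppose that $U(p,a)$ is a system, and keep $a$ fixed. Modulo a smoothing operator, $h\mapsto\dot U|_O$ is given by
\begin{align*}
\delta U&=(n-2)\,G\dv(h\nabla U)&&\text{in case {\rm I}},\\
\delta U&=G(hAU)&&\text{in case {\rm II}},\\
\delta U&=G\big[\dv_\Sigma(h\nabla_\Sigma U)+h(HA+A^2)U\big]+hAU&&\text{in case {\rm III}}.
\end{align*}
Here $G$ is a parametrix of $-\Delta$ in case {\rm I}, and of $\Lambda-A$ otherwise.
\end{lemma}

\begin{proof}
Differentiate \eqref{bvp}. In case I we get $-\Delta\dot U=(n-2)\dv(h\nabla U)$ with a homogeneous boundary condition. In case II, $\dot U$ is harmonic and $\dot\nu=-h\nu$, so $(\Lambda-A+\Pi)\dot U=h\partial_\nu U=hAU$.

In case III the function $\hat U=\dot U-XU$ is harmonic, and on $\Sigma$ we have $\dot U=\hat U+hAU$. The derivative of $\partial_\nu U$ is
\[
\partial_\nu\hat U+h\nabla^2U(\nu,\nu)-\langle\nabla_\Sigma h,\nabla_\Sigma U\rangle ,
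\]
and $\nabla^2U(\nu,\nu)=-\Delta_\Sigma U-HAU$ on $O$. Hence
\[
(\Lambda-A+\Pi)\hat U=\dv_\Sigma(h\nabla_\Sigma U)+h(HA+A^2)U-\Pi(hAU).\qedhere
\]
\end{proof}

\begin{lemma}[Variation of $\Lambda$]\label{dual}
Let $\Lambda f=\lambda f$, $u=\HH f$ and $w=\HH\omega+\GG\mu^\circ$. Suppose that $\omega$ is smooth and $\mu^\circ$ vanishes outside a finite set near which $\dot g=0$. Then
\[
\langle\omega,\dot\Lambda f\rangle-\mu^\circ(\dot\HH f)=\dot E(u,w)-\lambda\int_\Sigma uw\,d\dot A .
\]
For the variations above, $\dot E(u,w)$ and $d\dot A$ are
\begin{align*}
&(n-2)\textstyle\int_M h\langle\nabla u,\nabla w\rangle\,dV&&\text{and}\quad 0&&\text{in case {\rm I}},\\
&0&&\text{and}\quad h\,dA&&\text{in case {\rm II}},\\
&\textstyle\int_\Sigma h\big(\langle\nabla_\Sigma u,\nabla_\Sigma w\rangle-\partial_\nu u\,\partial_\nu w\big)dA&&\text{and}\quad hH\,dA&&\text{in case {\rm III}}.
\end{align*}
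\end{lemma}

\begin{proof}
First let $\omega$ and $\mu^\circ$ be smooth everywhere. Differentiate $E(\HH f,w)=\int_\Sigma w\Lambda f\,dA$ with $f,w$ fixed. Since $\dot\HH f$ vanishes on $\Sigma$, we have $E(\dot\HH f,w)=\mu^\circ(\dot\HH f)$, and the identity follows. In general, mollify $\omega$ and $\mu^\circ$; the approximations of $w$ converge smoothly near the support of $\dot g$.

The formulas in cases I and II are immediate. In case III, a change of variables gives
\[
\dot E(u,w)=\int_\Sigma h\langle\nabla u,\nabla w\rangle\,dA-E(Xu,w)-E(u,Xw),
\]
and we apply Green's formula to the last two terms.
\end{proof}

The next lemma carries information from the interior of a surface to its boundary.

\begin{lemma}\label{hopf}
Let $n=2$, and let $U,V$ be vectors of harmonic functions on $M\setminus\xx$. If $\dot E(U,V)=0$ for all $\dot g$ supported in some open disc of $M^\circ\setminus\xx$, then
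\[
\partial_sU\cdot\partial_\nu V+\partial_\nu U\cdot\partial_sV=0\quad\text{on }\Sigma\setminus\xx .
\]
\end{lemma}

\begin{proof}
The hypothesis says that the trace-free part of $\sum_j(dU_j\otimes dV_j+dV_j\otimes dU_j)$ vanishes in the disc. In any isothermal chart this tensor is a constant multiple of the real part of the holomorphic differential $\sum_j\partial_zU_j\,\partial_zV_j\,dz^2$. It therefore vanishes on all of $M\setminus\xx$. Evaluate it on $(\partial_s,\nu)$.
\end{proof}

Finally, we turn weak unique continuation into finite order of vanishing.

\begin{lemma}\label{order}
Let $\mathcal V\subset C^\infty(O)$ be a finite-dimensional space in which no nonzero element vanishes on a nonempty open set. Then there are $y_0\in O$ and $j$ such that the $j$-jet at $y_0$ is injective on $\mathcal V$.
\end{lemma}

\begin{proof}
Let $\mathcal V_j(y)$ be the kernel of the $j$-jet at $y$, and choose $(j,y_0)$ to minimize its dimension. Near $y_0$, semicontinuity shows that $\mathcal V_j(y)=\mathcal V_{j+1}(y)$ is a smooth subbundle of $O\times\mathcal V$. Let $y\mapsto f_y$ be a section. Differentiating the identities $(\partial^\alpha f_y)(y)=0$, $|\alpha|\le j$, shows that the $y$-derivatives of $f_y$ are again sections. So $\mathcal V_j(y)$ is locally constant. Its elements then vanish near $y_0$, and hence are zero.
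\end{proof}

\section{Main Results}

\subsection{Transversality and infinite codimension}

Following \cite{GK}, we say that $Z\subset\PP$ has \emph{infinite codimension} if, for every $B$, a generic family satisfies $p_t\notin Z$ for all $t\in B$. This property is preserved by countable unions.

\begin{lemma}\label{sard}
Let $\Psi$ be a smooth map from an open subset of $\PP\times\R^q$ to a finite-dimensional manifold containing a submanifold $W$. For a generic family, the map $(t,a)\mapsto\Psi(p_t,a)$ is transverse to $W$ at every $(t,a)$ such that $\Psi$ is transverse to $W$ at $(p_t,a)$.
\end{lemma}

\begin{proof}
Using countably many local defining maps, we may assume that $W=\{0\}\subset\R^R$. Consider a family and a point $(t_0,a_0)$ at which $D\Psi$ is onto. Choose a finite-dimensional space $Y$ of directions in $\PP$ such that $D\Psi$ is onto when restricted to $Y\times\R^q$. This persists for families in an open neighborhood $\mathcal N$ and for $(t,a)$ in a compact neighborhood $C$.

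The families in $\mathcal N$ for which $\Psi(p_t,a)$ has a critical zero in $C$ form a relatively closed set. This set has empty interior, by the finite-dimensional transversality theorem applied to $(e,t,a)\mapsto\Psi(p_t+e,a)$, $e\in Y$. By second countability, countably many sets $\mathcal N\times C$ cover all the situations to be considered.
\end{proof}

\begin{lemma}\label{rank}
Let $F$ be a smooth map from an open subset of $\PP\times\R^q$ to $C^\infty(O,\mathbb C)$. The set of $p$ for which there is an $a$ with $F(p,a)=0$ and $D_pF(p,a)$ of infinite rank has infinite codimension.
\end{lemma}

\begin{proof}
Fix $R>b+q$ and a countable dense subset of $O$. At such a point $(p,a)$, some $R$ real or imaginary parts of values of $F$ on this subset form a submersion to $\R^R$. There are countably many such maps. Apply Lemma \ref{sard} to each of them, and note that a map from a manifold of dimension $b+q<R$ has no regular zeros.
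\end{proof}

\subsection{Quadratic relations}

For a real symmetric matrix $Q$ write $Q(U)=U\cdot QU$ and $\DD Q=A^TQ+QA$. Then $\partial_\nu(Q(U))=\DD Q(U)$ on $\Sigma\setminus\xx$.

In case II, a \emph{test expression} is a function $F=Q(U)-c$ with $c\in\R$. In cases I and III, let $e_1,e_2,\dots$ be the $g_p$-orthonormal frame of $O$ obtained from the coordinate frame by the Gram--Schmidt process. A test expression is then a polynomial, with constant complex coefficients, in the functions $e_{i_1}\cdots e_{i_j}U_l$ $(j\ge0)$ and, in case III, $H$.

Let $\delta F$ be the derivative of $F$ along the variation defined by $h$, with $\dot U$ replaced by $\delta U$. By Lemma \ref{var}, it is a classical pseudodifferential operator on $O$ acting on $h$. Variations of the frame and of $H$ contribute only differential operators.

\begin{prop}\label{Z}
There is a set $Z\subset\PP$ of infinite codimension with the following property. For $p\notin Z$, every system, every window avoiding its poles, and every test expression $F$, if $F=0$ on $O$ then $\delta F$ is smoothing.
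\end{prop}

\begin{proof}
Bound the degree and order of $F$ and adjoin its coefficients to $a$. This gives countably many smooth maps $F(p,a)$. Let $Z$ be the union of the sets provided by Lemma \ref{rank}. If $p\notin Z$ and $F=0$, then $D_pF$ has finite rank. Outside case II$'$, it follows that $\delta F$ agrees modulo smoothing with a pseudodifferential operator of finite rank. Such an operator is smoothing, since both it and its transpose preserve smoothness.

In case II$'$, let the rank be less than $R$. Given distinct $y_1,\dots,y_R\in O$, there are constants $\kappa_i$, not all zero, with $\sum\kappa_i\dot F(y_i)=0$ for all $\dot p$. Let $V$ be the harmonic vector whose boundary value solves
\[
(\Lambda-A+\Pi)^*V=2\sum\kappa_iQU(y_i)\,\delta_{y_i}.
\]
For $\dot g$ supported in $\Omega\setminus\xx$, differentiating \eqref{bvp} and using Green's formula gives
\[
-\dot E(U,V)=\langle V,(\Lambda-A+\Pi)\dot U|_\Sigma\rangle=\sum\kappa_i\dot F(y_i)=0 .
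\]
On $O\setminus\{y_i\}$ we have $\partial_\nu U=AU$ and $\partial_\nu V=A^TV-\Pi^*V$. So Lemma \ref{hopf} gives $\partial_s(V\cdot AU)=\partial_sU\cdot\Pi^*V$ there, and the right side is smooth on all of $O$.

On the other hand, taking $G=(\Lambda-A+\Pi)^{-1}$ gives $\sum\kappa_i\,\delta F(h)(y_i)=\langle V,hAU\rangle$. Let $S=\delta F\circ\partial_s$. If $\kappa_i\ne0$, we conclude that near $y_i$ the kernel $S(y_i,\cdot)$ is a smooth function plus a distribution supported at $y_i$. The full symbol of $S$ at $y_i$ is thus a polynomial in $\xi$. But $S$ has order zero and its principal symbol is odd in $\xi$, so this polynomial is zero. Hence the full symbol of $S$ vanishes at all but at most $R-1$ points, and by continuity everywhere. Therefore $\delta F$ is smoothing.
\end{proof}

For the rest of this subsection, $p\notin Z$ and $U$ is a system. We use two elementary observations.

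First, let $K(y,z)$ be smooth on $O\times O$ and not flat along the diagonal. Let $k$ be the least order of a derivative of $K$ that does not vanish identically on the diagonal. Then $K(y,y+x)=P_y(x)+O(|x|^{k+1})$, where $P_y$ is a homogeneous polynomial of degree $k$ on $T_yO$, nonzero for some $y$. In coordinates centered at $y_0$,
\begin{equation}\label{blow}
\eps^{-k}K(\eps y,\eps z)\to P_{y_0}(z-y)\quad\text{smoothly as }\eps\downarrow0 .
\end{equation}

Second, if $S$ is smooth near $0$, $j\in\mathbb Z$, and $\eps^{j}S(\eps x)$ converges for every $x\ne0$, then the limit is a polynomial, by Taylor's formula. For a homogeneous polynomial $P\ne0$ and an integer $j>0$, the function $|x|^{-j}P$ is a polynomial only if $j$ is even and $|x|^2$ divides $P$; odd $j$ is excluded by parity.

\begin{lemma}\label{interior}
In case {\rm I}, if $\sum Q_{ij}\langle\nabla U_i,\nabla U_j\rangle=0$ on $O$, then $K(y,z)=Q(U(y)-U(z))$ vanishes on $O\times O$.
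\end{lemma}

\begin{proof}
The hypothesis says that $Q(U)$ is harmonic on $O$, so $K$ is harmonic in $z$. Suppose that $K\ne0$. By unique continuation \cite{Aro}, it has finite order $k\ge2$ along the diagonal. Choose $y_0$ with $P=P_{y_0}\ne0$, and coordinates orthonormal there. The polynomial $P$ is harmonic, so it is not divisible by $|x|^2$.

Let $F=\sum Q_{ij}\langle\nabla U_i,\nabla U_j\rangle$. By Lemma \ref{var}, the kernel of $\delta F$ off the diagonal is
\[
(n-2)\langle\nabla_y\nabla_zG,\nabla_y\nabla_zK\rangle .
\]
By Proposition \ref{Z} it extends smoothly across the diagonal. Evaluate it at $(0,\eps x)$ and multiply by $\eps^{n+2-k}$. By (F3) and \eqref{blow}, the limit is a nonzero multiple of
\[
\sum_{i,j}\partial_i\partial_j|x|^{2-n}\,\partial_i\partial_jP=n(n-2)k(k-1)\,|x|^{-n-2}P .
\]
This is not a polynomial, a contradiction.
\end{proof}

\begin{lemma}\label{deriv}
In cases {\rm II} and {\rm III}, if $Q(U)$ is constant on $O$, then $\DD Q(U)=0$ on $O$.
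\end{lemma}

\begin{proof}
Let $F=Q(U)-c$, so that $\delta F=2U\cdot Q\,\delta U$. In case II, the symbol of order $-1$ of $\delta F$ is $|\xi|^{-1}\DD Q(U)$. In case III, its symbol of order $0$ is
\[
i|\xi|^{-1}\langle\xi,\nabla_\Sigma (Q(U))\rangle+\DD Q(U)=\DD Q(U).
\]
These symbols vanish by Proposition \ref{Z}.
\end{proof}

\begin{lemma}\label{scalar}
In cases {\rm II} and {\rm III}, suppose that $A=\lambda I$ with $\lambda>0$ and that $Q(U)=0$ on $O$. Then $K(y,z)=U(y)\cdot QU(z)$ vanishes on $O\times O$.
\end{lemma}

\begin{proof}
Suppose that $K\ne0$. By (F2) and the boundary condition, Lemma \ref{order} applies to the span $\mathcal V$ of the $U_j|_O$. Since $K\in\mathcal V\otimes\mathcal V$, it follows that $K$ has finite order $k\ge1$ along the diagonal. We may take $G$ to be scalar.

\emph{Step 1: $n=2$.} Let $F=Q(U)$ and use arclength. For large $\xi>0$, the full symbol of $G$ is $(\xi-\lambda)^{-1}$, and that of $G\partial_s$ is $i+i\lambda(\xi-\lambda)^{-1}$. On the diagonal $K=0$, and $\partial_zK=0$ by symmetry. So by Lemma \ref{var}, the full symbol of $\frac12\delta F$ for large $\xi>0$ is
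\[
\sum_{j\ge0}\frac1{j!}\,\partial_\xi^j(\xi-\lambda)^{-1}\,(-i\partial_z)^jK_1(y,z)\big|_{z=y},
\]
where $K_1=\lambda K$ in case II and $K_1=i\lambda\partial_zK+(\lambda H(z)+\lambda^2)K$ in case III. At a point $y$ with $P_y\ne0$, the function $K_1(y,\cdot)$ vanishes to order exactly $k$ or $k-1$. The terms of the series have distinct orders in $\xi$, so $\delta F$ is not smoothing. This contradicts Proposition \ref{Z}.

\emph{Step 2: $n\ge3$, a second relation.} We are now in case III. Write $\varrho=|x|^2$ on $T_yO$. If $n$ is odd, put $m=0$ and choose $y_0$ with $P_{y_0}\ne0$. If $n$ is even, let $m$ be the largest integer such that $\varrho^m$ divides $P_y$ for all $y\in O$, and choose $y_0$ such that $\varrho^{m+1}$ does not divide $P_{y_0}$. In both cases $2m\le k$, and so $k-m\ge1$.

Consider the null vector field $v=e_1+ie_2$ and the test expression
\[
F=v^mU\cdot Q\,v^mU=v_y^mv_z^mK\big|_{z=y}.
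\]
It vanishes if $2m<k$. If $2m=k$, then $m\ge1$ and $F(y)=(-1)^mk!\,P_y(v)$, which is zero because $\varrho(v)=0$. Hence $\delta F$ is smoothing.

\emph{Step 3: the singularity of its kernel.} Off the diagonal, the kernel of $\frac12\delta F$ is
\[
-\langle\nabla_zv_y^mG,\nabla_zv_y^mK\rangle+(\lambda H(z)+\lambda^2)\,v_y^mG\;v_y^mK .
\]
Use coordinates centered at $y_0$ with $e_j(y_0)=\partial_j$. Evaluate the kernel at $(0,\eps x)$ and multiply by $\eps^{n+2m-k}$. By (F3) and \eqref{blow}, we find that
\begin{equation}\label{poly}
\langle\nabla\partial_v^m\varrho^{\eta},\nabla R\rangle\ \text{ is a polynomial},\qquad \eta=1-\tfrac n2<0,\quad R=\partial_v^mP_{y_0}.
\end{equation}
Here the pairing is complex bilinear. Let $l=\langle v,x\rangle$, so that $\partial_v\varrho=2l$ and $\partial_vl=0$. Then $\partial_v^m\varrho^\eta$ is a nonzero multiple of $l^m\varrho^{\eta-m}$. By Euler's identity, the function in \eqref{poly} is a nonzero multiple of
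\begin{equation}\label{bracket}
\varrho^{\eta-m-1}\big[\,m\,l^{m-1}\varrho\,\partial_vR+2(\eta-m)(k-m)\,l^mR\,\big].
\end{equation}
If $n$ is odd, this equals $2\eta k|x|^{-n}P_{y_0}$, which is not a polynomial.

If $n$ is even, then $x$ has $n-1\ge3$ components, so $\varrho$ is prime in $\mathbb C[x]$. Write $P_{y_0}=\varrho^mP'$ with $\varrho\nmid P'$. Then $R\equiv2^mm!\,l^mP'$ modulo $\varrho$, so the bracket in \eqref{bracket} is not divisible by $\varrho$. Since $\eta-m-1<0$, this again contradicts \eqref{poly}.
\end{proof}

\subsection{The linearized eigenvalue problem}

Fix $N$ and $J$ as in the introduction, and an integer $\ell>r+n$. For $\lambda\in(0,\infty)^N$, an antisymmetric $N\times N$ matrix $\beta$, and $f\in W^{\ell+1,2}(\Sigma)^N$, define
\[
\Theta(p,\lambda,\beta,f)=\Big(\big(\Lambda f_i-\lambda_if_i-\textstyle\sum_j\beta_{ij}f_j\big)_i,\ \big(\int_\Sigma f_if_j\,dA-\delta_{ij}\big)_{i,j}\Big).
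\]
This takes values in $W^{\ell,2}(\Sigma)^N\times\operatorname{Sym}_N$, and for fixed $p$ it is Fredholm of index zero. At a zero of $\Theta$, the symmetry of $\Lambda$ forces $\beta=0$. So the zeros are exactly the orthonormal $N$-tuples of eigenfunctions. The variable $\beta$ compensates for the fact that orthogonality is automatic when $\lambda_i\ne\lambda_j$. We put $u=\HH f$ and $\dot u=\HH\dot f+\dot\HH f$, and write $J_g(\xx)$ for the fiber of $J_g$.

\begin{prop}\label{onto}
Let $p\notin Z$. At every zero of $\Theta(p,\cdot)$, and for every $\xx$, the linear map
\[
(\dot p,\dot\lambda,\dot\beta,\dot f)\mapsto\big(D\Theta(\dot p,\dot\lambda,\dot\beta,\dot f),\ \dot\lambda,\ j\dot u(\xx)\big),
\]
restricted to directions $\dot p$ that vanish near $\xx$, is onto $W^{\ell,2}(\Sigma)^N\times\operatorname{Sym}_N\times\R^N\times J_g(\xx)$.
\end{prop}

\begin{proof}
The range is closed and of finite codimension. Let $(\omega,-\frac12c,\tau,-\mu)$ annihilate it, with $c$ symmetric. Extend $\mu$ to all jets at $\xx$ and write $\mu_i=\mu_i^\circ+\mu_i^\Sigma$. We must show that $\omega,c,\tau$ vanish and that $\mu$ vanishes on $J_g(\xx)$.

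\emph{Step 1: the adjoint system.} Varying $f$, $\lambda$ and $\beta$ gives
\begin{gather}
(\Lambda-\lambda_i)\omega_i=\textstyle\sum_jc_{ij}f_j+\HH^*\mu_i^\circ+\mu_i^\Sigma,\label{adj}\\
\tau_i=\langle\omega_i,f_i\rangle,\qquad\langle\omega_i,f_j\rangle=\langle\omega_j,f_i\rangle.\label{sym}
\end{gather}
Put $w_i=\HH\omega_i+\GG\mu_i^\circ$. Then $U=(u,w)$ is a system with poles $\xx$. On quadratic forms in the symbols $u_i,w_i$, the operator $\DD$ acts as the derivation given by
\[
\DD u_i=\lambda_iu_i,\qquad \DD w_i=\lambda_iw_i+\textstyle\sum_jc_{ij}u_j .
\]
Let $T=\sum u_iw_i$, so that $\DD T=2\sum\lambda_iu_iw_i+\sum c_{ij}u_iu_j$. Varying $p$ and using Lemma \ref{dual}, we get
\begin{equation}\label{rel}
\dot E(u,w)=\frac12\int_\Sigma\DD T(U)\,d\dot A .
\end{equation}
We claim that there is an antisymmetric matrix $\alpha$ with
\begin{equation}\label{claim}
w_i=\textstyle\sum_j\alpha_{ij}u_j\quad\text{on }M\setminus\xx .
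\end{equation}
We shall use Cartan's lemma in the following form: if the vectors $\varphi_i$ are linearly independent and $\sum(\varphi_i\otimes\psi_i+\psi_i\otimes\varphi_i)=0$, then $\psi_i=\sum\alpha_{ij}\varphi_j$ with $\alpha$ antisymmetric. Fix a window $O$ avoiding $\xx$.

\emph{Step 2: the claim in case {\rm I}.} By \eqref{rel}, $\sum\langle\nabla u_i,\nabla w_i\rangle=0$ on $O$. Lemma \ref{interior} gives
\[
\sum(u_i(y)-u_i(z))(w_i(y)-w_i(z))=0\quad\text{on }O\times O .
\]
Apply $d_yd_z$. The forms $du_i|_O$ are independent, by (F2) and because the $f_i$ have mean zero. Cartan's lemma and (F2) give $w_i=\sum\alpha_{ij}u_j+\gamma_i$ on $M\setminus\xx$, with constants $\gamma_i$. The boundary condition for $w_i$ then shows that $\lambda_i\gamma_i$ is a linear combination of the $f_j$. Hence $\gamma_i=0$.

\emph{Step 3: in cases {\rm II} and {\rm III}, $\DD T(U)$ is constant on $O$.} In case II with $\Omega\cap\Sigma\neq\emptyset$, \eqref{rel} says directly that $\DD T(U)=0$. In case II$'$, \eqref{rel} and Lemma \ref{hopf} give
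\[
0=\sum(\partial_su_i\,\partial_\nu w_i+\partial_\nu u_i\,\partial_sw_i)=\tfrac12\partial_s(\DD T(U)).
\]
In case III, \eqref{rel} says that the test expression
\[
F=\sum\big(\langle\nabla_\Sigma u_i,\nabla_\Sigma w_i\rangle-\partial_\nu u_i\,\partial_\nu w_i\big)-\tfrac12H\,\DD T(U)
\]
vanishes on $O$, where $\partial_\nu U$ stands for $AU$. The operator $\delta U$ has order zero, while $\dot H=-\Delta_\Sigma h$ up to a term of order zero. So the symbol of order two of $\delta F$ is $-\frac12|\xi|^2\DD T(U)$. It vanishes by Proposition \ref{Z}.

\emph{Step 4: the claim in cases {\rm II} and {\rm III}.} Let $\mathcal R$ be the space of quadratic forms $Q$ with $Q(U)=0$ on $O$. By Lemma \ref{deriv} and Step 3, $\mathcal R$ is $\DD$-invariant and contains $\DD^2T$. The eigenvalues $\lambda_i+\lambda_j$ of $\DD$ are positive, so $T\in\mathcal R$. Put
\[
\tilde w_i=w_i+\sum_{j:\,\lambda_j\ne\lambda_i}\frac{c_{ij}}{\lambda_i-\lambda_j}\,u_j .
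\]
The added matrix is antisymmetric, so $T=\sum u_i\tilde w_i$. Moreover $(\DD-\lambda_i)\tilde w_i=\sum_{\lambda_j=\lambda_i}c_{ij}u_j$. For each value $\sigma$ taken by the $\lambda_i$, set
\[
T_\sigma=\sum_{\lambda_i=\sigma}u_i\tilde w_i,\qquad C_\sigma=\sum_{\lambda_i=\lambda_j=\sigma}c_{ij}u_iu_j .
\]
Then $(\DD-2\sigma)T_\sigma=C_\sigma$ and $(\DD-2\sigma)C_\sigma=0$. Thus the $T_\sigma$ are the components of $T$ in the generalized eigenspaces of $\DD$, and so $T_\sigma,C_\sigma\in\mathcal R$.

The functions $u_i|_O$ with $\lambda_i=\sigma$ are independent by (F2). Lemma \ref{scalar}, applied to these functions and to $C_\sigma$, gives $c_{ij}=0$ whenever $\lambda_i=\lambda_j=\sigma$. Therefore $(u_i,\tilde w_i)_{\lambda_i=\sigma}$ is a system with matrix $\sigma I$, and Lemma \ref{scalar} applies to $T_\sigma$. By Cartan's lemma, $\tilde w_i=\sum_{\lambda_j=\sigma}\tilde\alpha_{ij}u_j$ on $O$ with $\tilde\alpha$ antisymmetric. The normal derivatives of the two sides agree on $O$ as well, so (F2) gives \eqref{claim}.

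\emph{Step 5: conclusion.} By \eqref{claim}, $w_i-\sum\alpha_{ij}u_j$ vanishes in the part of $M^\circ$ near $\Sigma$. Its distributional Cauchy data therefore vanish, and in particular $\omega_i=\sum\alpha_{ij}f_j$. By \eqref{sym}, $\alpha$ is symmetric, so $\alpha=0$. Hence $\omega=0$, $\tau=0$ and $\HH^*\mu_i^\circ=-\partial_\nu w_i=0$.

Now \eqref{adj} reads $\sum_jc_{ij}f_j+\mu_i^\Sigma=0$, which forces $c=0$ and $\mu^\Sigma=0$. Finally $\mu_i^\circ=-\Delta w_i$, where the distribution $w_i$ is supported at the interior points of $\xx$. Comparing top orders, $w_i$ has order at most $r'-2$, and is zero if $r'\le1$. So $\mu^\circ$ vanishes on $J_g(\xx)$.
\end{proof}

\begin{remark}
The exceptional set cannot be dispensed with. On the unit ball of $\R^4$, take $(u_1,\dots,u_4)$ proportional to $(x_1x_2,x_3x_4,x_1x_3,x_2x_4)$, so that $u_1u_2=u_3u_4$. In classes (C) and (D), the choice $w=(u_2,u_1,-u_4,-u_3)$, with $c,\tau,\mu$ zero, satisfies \eqref{adj}--\eqref{rel}.
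\end{remark}

\subsection{Families and multiple Steklov eigenvalues}

\begin{proof}[Proof of Theorem \ref{trans}]
We use a Lyapunov--Schmidt reduction. At a zero of $\Theta$, choose a complement $C\cong\R^q$, consisting of smooth elements, to the range of the differential in $(\lambda,\beta,f)$. The map $\Theta$ depends smoothly on finitely many derivatives of $p$ and has index zero. By the implicit function theorem, the nearby solutions of $\Theta\in C$ are parametrized by $(p,a)$ in an open subset of $\PP\times\R^q$. By elliptic regularity, $u(p,a)$ is smooth in $(p,a)$ with values in $C^\infty(M)^N$. Let $\theta(p,a)\in C$ be the value of $\Theta$. Countably many such charts cover $\Theta^{-1}(0)$.

Suppose that $\theta(p,a)=0$ and $p\notin Z$. A vector that $D\Theta$ maps into $C$ is tangent to the chart. So Proposition \ref{onto} shows that, for fixed $\xx$, the image of $D(\theta,\ev)$ contains $C\times\R^N\times J_g(\xx)$. Moving $\xx$ as well, we see that it contains $C\times T(\R^N\times J_g)$. Thus $\theta$ is a submersion, and $(\theta,\ev)$ is transverse to $\{0\}\times W$ wherever $\R^N\times J_g$ is transverse to $W$.

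A generic family avoids $Z$ and satisfies the conclusion of Lemma \ref{sard} for $\theta$ and for $(\theta,\ev)$ in all these charts. The first conclusion makes $\mathcal E$ a manifold of dimension $b$. The second gives the transversality of $\ev$ on $\mathcal E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{arnold}]
Apply Theorem \ref{trans} with $N=m$, no points, and $W=\{\lambda_1=\dots=\lambda_m\}$. Let $B'$ be the set in the statement, and let $\mathcal S$ be the part of $\ev^{-1}(W)$ where $t\in B'$ and $\lambda_i=\sigma_j$. By continuity of the eigenvalues, $\mathcal S$ is open in $\ev^{-1}(W)$, so it is a manifold of dimension $b-m+1$. The group $O(m)$ acts freely on $\mathcal S$, and its orbits are the fibers of $\mathcal S\to B'$.

A tangent vector to $\mathcal S$ with $\dot t=0$ satisfies $(\Lambda-\sigma_j)\dot f_i=\dot\lambda_if_i$. Hence $\dot\lambda=0$ and each $\dot f_i$ lies in the eigenspace. By orthonormality, the vector is tangent to the orbit. So $\mathcal S/O(m)\to B$ is an injective immersion. It is an embedding because spectral projections are continuous. Its image $B'$ has dimension $b-m+1-\frac{m(m-1)}2$, as claimed.
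\end{proof}

\subsection{Nodal sets and critical points}

\begin{proof}[Proof of Theorem \ref{main}]
Take $B$ to be a point, so that $\mathcal E$ is discrete. We apply Theorem \ref{trans} to countably many $W$, always with $r'\le1$. If the codimension of $W$ exceeds the dimension of the configuration space, transversality means that $W$ is avoided.

(1) The zero set of a nonzero rational polynomial in $\lambda$ is a finite union of submanifolds of positive codimension. Use these, with no points.

(2) Use one point $x$, in $\Sigma$ or in $M^\circ$, and $W=\{u(x)=0\}$.

(3) For the Morse property, use $N=1$ and $W=\{du(x)=0\}$, with the tangential differential if $x\in\Sigma$. Part (2) and $\partial_\nu u=\sigma u$ show that $du\ne0$ along $\Sigma$. For two points, the condition that both are critical and have the same value has codimension one more than the dimension of the configuration space.

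(4) Let $d=n$ or $d=n-1$, and $N=2d+1$. The condition $u(x)=u(y)$ has codimension $N>2d$. The $N\times d$ matrices of rank less than $d$ form a finite union of submanifolds of codimension at least $N-d+1>d$. At a boundary point the full differential is the matrix $(d_\Sigma u_i,\lambda_iu_i)_i$, which depends submersively on $\lambda$ and the boundary $1$-jet. So $u$ is an injective immersion of a compact manifold.

Now let $p$ be of class $C^k$ as in the statement, so that $g_p$ is at least $C^2$. The eigenvalues are continuous in $p$. By the Schauder estimates for the oblique derivative problem, the eigenfunction of a simple eigenvalue lies in $C^2(M)$ and, up to sign, varies continuously there. Hence the following condition is open: $\sigma_1,\dots,\sigma_N$ are simple, finitely many given nonzero rational polynomials do not vanish on them, and (2)--(4) hold for $u_1,\dots,u_N$. It is dense by the smooth case. Take a countable intersection.
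\end{proof}

\begin{proof}[Proof of Corollary \ref{all}]
We work in class (M) with $\Omega=M$. It suffices to treat one index $j$ and an open dense set $\mathcal D=-\mathcal D$. The metrics for which $\sigma_j$ is simple and $u_j\in\mathcal D$ form an open set, and we show that it is dense.

Let $g$ lie outside $Z$ and satisfy Theorem \ref{main}. By a critical point we mean one of the restriction to $M^\circ$ or to $\Sigma$. The finitely many critical points of $u_j$ persist under perturbation, and the derivative of the critical value at $x$ is $\dot u_j(x)$. By Proposition \ref{onto}, the critical values depend submersively on the metric. So if $\varphi_0\in\mathcal D$ is close to $u_j(g)$, there is a metric $g'$ close to $g$ such that $\varphi_1=u_j(g')$ and $\varphi_0$ take equal values at corresponding critical points. Pulling $g'$ back by a diffeomorphism close to the identity, we may assume that these points coincide.

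We finish with Moser's path method. Let $\varphi_t=(1-t)\varphi_0+t\varphi_1$. Near an interior critical point, the partial derivatives of $\varphi_t$ are coordinates centered at that point. Near a boundary critical point, the same holds for its tangential derivatives together with $\rho\,\partial_\rho\varphi_t$, where $\rho$ is a boundary defining function. At every other point, some vector field tangent to $\Sigma$ does not annihilate $\varphi_t$. Since $\varphi_0-\varphi_1$ vanishes at the critical points, Hadamard's lemma and a partition of unity give small vector fields $X_t$, tangent to $\Sigma$, with $X_t\varphi_t=\varphi_0-\varphi_1$. Their time-one flow $\Phi$ satisfies $\varphi_1\circ\Phi=\varphi_0$. Thus $\Phi^*g'$ is close to $g$, and its $j$-th normalized eigenfunction is $\varphi_0\in\mathcal D$.
\end{proof}

\end{document}
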